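\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Th}{\mathbf{\Theta}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\Con}{\mathsf{Con}}
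\newcommand{\Conf}{\mathsf{Conf}}
\newcommand{\Ov}{\mathsf{Ov}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Exit}{\mathsf{Exit}}
\newcommand{\Ranu}{\mathsf{Ran}^{\mathsf u}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Sing}{\mathsf{Sing}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Wreath products of configuration categories]{Wreath products of configuration categories and tensor products of $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the unital $\infty$-operads $O$ such that, for every unital $\infty$-operad $P$, the configuration category of $O\otimes P$ is a universal localization of the wreath product of those of $O$ and $P$. All coherent $\infty$-operads have this property. In particular, the category $\Th_n$ presents the tensor product of $\E_n$ with any unital $\infty$-operad. We also prove Cepek's conjectures on products of manifolds.
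\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The configuration spaces of a manifold $M$ assemble into one $\infty$-category $\Exit(\Ranu(M))$, whose morphisms let points split and disappear. Building on Ayala-Hepworth \cite{AH}, Cepek showed in \cite{Ce} that for $M=\R^n$ this $\infty$-category is a localization of $\Th_n^\act$, the $n$-fold wreath product of the category for the line. She conjectured that wreath products likewise describe products of connected parallelizable manifolds.

An operation of a unital $\infty$-operad can be regarded as an abstract configuration, and the Boardman-Vogt tensor product then takes the place of the product of manifolds. We determine how far Cepek's theorem extends in this setting. The answer is already visible in a small example.

\subsubsection{Overlaying two configurations}
A finite subset of $M\times N$ may be described as a finite subset of $M$ whose points are labeled by finite subsets of $N$. Suppose that $N$ consists of two points. Then a subset of $M\times N$ is a pair $u,v$ of subsets of $M$, while the labeled description records how $u$ and $v$ sit in their union. The two descriptions can only agree if the ways of overlaying $u$ on $v$ form a contractible family. For two single points on a line, the overlays form the contractible poset
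\[
(u<v)\longrightarrow(u=v)\longleftarrow(v<u).
\]
Overlays make sense in any unital $\infty$-operad. We call the operad \emph{weakly coherent} if they always form a weakly contractible $\infty$-category (Def.~\ref{overlay}). We will see that there is no other obstruction.

\subsubsection*{Main results}
For a color $c$ of a unital $\infty$-operad $O$, let $\Con_O(c)$ be the $\infty$-category of operations with output $c$ (Def.~\ref{con}). For the little cubes operad $\E_n$, this is the opposite of $\Exit(\Ranu(\R^n))$ (Rem.~\ref{recover}). A localization is \emph{universal} if each of its base changes is a localization.

\begin{theorem}[Thm.~\ref{main}]\label{intromain}
A unital $\infty$-operad $O$ is weakly coherent if and only if, for every unital $\infty$-operad $P$ and all colors $c$ of $O$ and $d$ of $P$, the canonical functor
\[
\Con_O(c)\wr\Con_P(d)\longrightarrow\Con_{O\otimes P}(c\otimes d)
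\]
is a universal localization. If the colors of $O$ form an $\infty$-groupoid, the same holds with the word `universal' omitted.
\end{theorem}

The hypothesis is closely related to Lurie's notion of coherence, which holds for $\E_n$, for $\E_\infty$, and for the variants of $\E_n$ with tangential structure (Thm.~5.1.1.1 and \S3.3.1 of \cite{HA}; \cite{Po}).

\begin{theorem}[Props.~\ref{cohweak} and \ref{weakcoh}, Ex.~\ref{pairs}]
Every coherent $\infty$-operad is weakly coherent. A reduced weakly coherent $\infty$-operad with $O(2)$ simply connected is coherent. There are reduced $\infty$-operads that are weakly coherent but not coherent, and others that are not weakly coherent.
\end{theorem}

Thus the statement for all pairs of unital $\infty$-operads is false; it fails even for $P=\E_1$ (Ex.~\ref{euler}). On the other hand, $\Th_n$ computes the tensor product of $\E_n$ with any unital $\infty$-operad.

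\begin{cor}[Cor.~\ref{theta}]\label{introtheta}
For $n\geq1$, every unital $\infty$-operad $P$ and every color $d$, there is a universal localization
\[
(\Th_n^\act)^\op\wr\Con_P(d)\longrightarrow\Con_{\E_n\otimes P}(d).
\]
\end{cor}

Cepek's theorem corresponds to $P=\E_1$, with $n-1$ in place of $n$. For a reduced $P$ we obtain the spaces of operations of the tensor product (Cor.~\ref{formula}). For instance,
\begin{equation}\label{perm}
(\E_1\otimes P)(T)\simeq\colim_{(T_1,\dots,T_k)}P(T_1)\times\dots\times P(T_k),
\end{equation}
where the colimit runs over the ordered partitions of the finite set $T$, that is, over the faces of a permutohedron. This extends Milgram's models \cite{Mi} to arbitrary $P$. The right side uses only the maps of $P$ that forget inputs, and none of its other compositions.

Finally, we prove both wreath product conjectures of \cite{Ce}, without their hypotheses.

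\begin{theorem}[Thm.~\ref{mfld}]\label{intromfld}
For all topological manifolds $M$ and $N$ there is a universal localization
\[
\Exit(\Ranu(M))\wr\Exit(\Ranu(N))\longrightarrow\Exit(\Ranu(M\times N)).
\]
\end{theorem}

\subsubsection*{Approach}
We let the outputs $c$ and $d$ vary over finite families of colors. The wreath product then satisfies the Segal condition in the first variable, and $\Con_{O\otimes P}$ is obtained from it by imposing the Segal condition in the second. We show that inverting the evident morphisms already achieves this. The reason is that the Segal map is, up to empty labels, a base change of one functor that depends only on $O$, and whose fibers are the categories of overlays.

\subsubsection*{Earlier work}
The closest result is that of Boavida de Brito-Weiss \cite{BW}, who recover the configuration category of $M\times N$ by localizing a symmetric `box product' of those of $M$ and $N$. Theorem~\ref{intromfld} is a wreath product variant of their theorem, and our proof of it follows their plan. Related decompositions are due to Dwyer-Hess-Knudsen \cite{DHK} and, for manifolds with corners, to Carmona-\v{S}vraka \cite{CS}. In these results, as in the additivity theorem of Dunn and Lurie (\cite{Du}; Thm.~5.1.2.2, \cite{HA}), both factors are geometric and the answer is given in advance. To our knowledge Theorem~\ref{intromain} is new for general $P$, even when $O=\E_1$.

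Wreath products were related to tensor products by Lurie (\S2.4.4, \cite{HA}) and Barwick \cite{Ba}; see also Pavlova \cite{Pa}. Lurie's comparison holds for all $\infty$-operads, but only up to a fibrant replacement, so it does not identify the operations. Barkan-Steinebrunner \cite{BS} give a necklace formula for all tensor products, which involves iterated composition in both factors. Our approach was suggested by their Segalification of one variable at a time, and the role of coherence by Lurie's construction of centralizers (\S5.3.1, \cite{HA}). The use of slices together with Mazel-Gee's theorem follows \cite{BW, Ce}.

\subsubsection*{Use of $\infty$-categories}
Our conventions are those of \cite{HA}. We write $B\X$ for the classifying space of $\X$ and $\X^\simeq$ for its maximal subgroupoid. Fibers and pullbacks are formed in $\Cat$. A functor $F\colon\X\to\Y$ is called \emph{cell-like} if $F$ and all of its slices $\X_{/x}\to\Y_{/Fx}$ have weakly contractible fibers. Cell-like functors are universal localizations (Lem.~\ref{cell}).

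\subsubsection*{Linear overview}
\S\ref{sec con} gives the definitions and the full statement of the main result. \S\ref{part1} constructs the comparison functor by a universal property, and \S\ref{part2} decides when it is a localization. \S\ref{sec coh} treats coherent operads. \S\ref{sec theta} gives the consequences for $\Th_n$ and for spaces of operations. \S\ref{sec mfld} treats manifolds. Appendix~\ref{app} collects the facts about cell-like functors.

\section{Configurations in a unital \texorpdfstring{$\infty$}{infinity}-operad}\label{sec con}

Throughout, $O$ and $P$ are \emph{unital} $\infty$-operads: each color has a contractible space of nullary operations. We write $O_1$ for the $\infty$-category of colors and unary operations, and call $O$ \emph{reduced} if $O_1\simeq\ast$.

Let $O^\act\subset O^\otimes$ be the subcategory of active morphisms. An object $w$ is a family of colors $(w_i)_{i\in|w|}$ indexed by a finite set. A morphism $u\to w$ is a map $\phi\colon|u|\to|w|$ together with, for each $j\in|w|$, an operation from the colors indexed by $\phi^{-1}(j)$ to $w_j$.

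\begin{observation}
For $A\subset|w|$, inserting nullary operations gives a morphism $w|_A\to w$. Every morphism to $w$ whose underlying map lands in $A$ factors uniquely through it. We call morphisms equivalent to these \emph{inclusions}. In particular, a morphism $\phi\colon u\to w$ restricts to unary operations $u_i\to w_{\phi(i)}$. It is invertible if and only if $\phi$ is a bijection and all of these are invertible.
\end{observation}

\begin{definition}\label{con}
The \emph{configuration category} of $O$ at $x\in O^\otimes$ is the slice $\Con_O(x):=O^\act_{/x}$, regarded over $\Fin$ by $w\mapsto|w|$. For reduced $O$ we write $\Con_O$ for its value at the unique color.
\end{definition}

We have $\Con_O(x)\simeq\prod_i\Con_O(x_i)$, and the slice of $\Con_O(x)$ at $w$ is $\Con_O(w)$. The empty family is initial and receives no morphism from a nonempty one. The construction is functorial in $x\in O^\otimes$: active morphisms act by composition and inert ones by projection. For example, $\Con_{\E_0}=[1]$, and $\Con_{\E_1}\simeq(\mathbf\Delta^\act)^\op$ is the category of finite linearly ordered sets.

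\begin{definition}
For an $\infty$-category $\C$ over $\Fin$ and an $\infty$-category $\D$, the \emph{wreath product} is $\C\wr\D:=\C\times_\Fin(\D^\amalg)^\act$, with $\D^\amalg$ as in \S2.4.3 of \cite{HA}. An object $(a;(b_i))$ consists of $a\in\C$ and objects $b_i\in\D$ for $i\in|a|$. A morphism consists of $\phi\colon a\to a'$ and morphisms $b_i\to b'_{\phi(i)}$. We write $\delta\colon\C\times\D\to\C\wr\D$ for the functor that forms constant families.
\end{definition}

On passing to opposite categories, this becomes the wreath product of \cite{Be, Ce}.

\begin{definition}\label{overlay}
An \emph{overlay} of $u,v\in\Con_O(z)$ is a cospan of inclusions $u\to w\leftarrow v$ in $\Con_O(z)$ with $|w|=|u|\cup|v|$. Overlays span a full subcategory $\Ov_z(u,v)$ of the $\infty$-category of objects under $u$ and $v$. The operad $O$ is \emph{weakly coherent} if $\Ov_z(u,v)$ is weakly contractible for every color $z$ and all $u,v$.
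\end{definition}

Morphisms of overlays let elements of $u$ collide with elements of $v$. For a family $z$, the $\infty$-category $\Ov_z(u,v)$ is a product of such $\infty$-categories over the elements of $z$.

\subsection{Statement of main result}
Let $Q=O\otimes P$, with universal bifunctor $(x,y)\mapsto x\otimes y$. It is unital, because an $\infty$-operad is unital exactly when it is unchanged by tensoring with $\E_0$ (Prop.~2.3.1.9, \cite{HA}). Put
\[
\A(x,y):=\Con_O(x)\wr\Con_P(y).
\]
A \emph{point} of $\alpha=(a;(b_i))\in\A(x,y)$ is a pair $t=(i,k)$ with $i\in|a|$ and $k\in|b_i|$. It determines a subobject $\alpha_t:=\delta(a_i,b_{i,k})\to\alpha$. A morphism $\alpha\to\alpha'$ sends each point $t$ to a point $t'$, and restricts to a morphism $\alpha_t\to\alpha'_{t'}$ given by a pair of unary operations. Let $W$ be the class of morphisms that are bijective on points and for which all these unary operations are invertible. We write $\A(x,y)^W$ for the corresponding wide subcategory.

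In \S\ref{part1} we construct functors
\[
\Phi_{x,y}\colon\A(x,y)\longrightarrow\Con_Q(x\otimes y),\qquad(a;(b_i))\longmapsto\bigsqcup_i a_i\otimes b_i,
\]
which invert exactly the morphisms in $W$.

\begin{theorem}\label{main}
For a unital $\infty$-operad $O$, the following are equivalent.
\begin{enumerate}
\item $O$ is weakly coherent.
\item $\Phi_{x,y}$ is cell-like for every unital $P$ and all $x\in O^\otimes$ and $y\in P^\otimes$.
\item $\Phi_{c,d}$ is a universal localization for every unital $P$ and all colors $c,d$.
\end{enumerate}
If $O_1$ is an $\infty$-groupoid, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item $\Phi_{c,d}$ is a localization for every unital $P$ and all colors $c,d$.
\end{enumerate}
\end{theorem}

\section{Part 1 of the proof of the main result}\label{part1}

In this section we construct $\Phi$ and identify its slices. No hypothesis beyond unitality is used.

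Call a functor $\V\colon O^\otimes\to\Cat$ \emph{Segal} if the inert morphisms induce equivalences $\V(x)\simeq\prod_i\V(x_i)$. Such functors are the same as $O$-monoidal $\infty$-categories. Let $\Alg_{/O}(\V)$ be the $\infty$-category of sections of the associated cocartesian fibration that carry inert morphisms to cocartesian ones. We use two results of \cite{HA}.
\begin{itemize}
\item (Prop.~2.2.4.9.) The free $O$-monoidal $\infty$-category on an $\infty$-operad $O'$ over $O$ is $x\mapsto O'^{\,\act}\times_{O^\act}\Con_O(x)$.
\item (Thm.~2.4.3.18.) Algebras over the product operad $O\times\D^\amalg$ are the same as functors from $\D$ to $O$-algebras.
\end{itemize}
Together they give, for Segal $\V$, a natural equivalence
\begin{equation}\label{adj}
\Map\bigl(\Con_O(-)\wr\D,\V\bigr)\simeq\Map\bigl(\D,\Alg_{/O}(\V)\bigr).
\end{equation}
In particular, for $\D=\ast$, the functor $\Con_O(-)$ corepresents $\Alg_{/O}(-)^\simeq$.

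The bifunctor induces functors $\Con_P(y)\to\Alg_{/O}(\Con_Q(-\otimes y))$, natural in $y$, which send $b$ to the section $x\mapsto(x\otimes b\to x\otimes y)$. We define $\Phi$ to be their adjoint under (\ref{adj}). Thus $\Phi$ is a natural transformation of functors on $O^\otimes\times P^\otimes$, and $\Phi\circ\delta$ is the functor $(a,b)\mapsto a\otimes b$.

\begin{prop}\label{univ}
The transformation $\Phi$ is initial among the maps from $\A$ to functors $O^\otimes\times P^\otimes\to\Cat$ that are Segal in each variable.
\end{prop}

\begin{proof}
By the universal property of $Q$, applied to $\Cat$ with its cartesian structure, restriction along the bifunctor identifies Segal functors on $Q^\otimes$ with functors that are Segal in each variable. Let $\V$ be one of these. By the same universal property, an object of $\Alg_{/Q}(\V)$ is a section over $O^\otimes\times P^\otimes$ that carries pairs of inert morphisms to cocartesian morphisms. By currying, this is an object of $\Alg_{/P}$ of the Segal functor $y\mapsto\Alg_{/O}(\V(-,y))$. Hence
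\begin{align*}
\Map(\Con_Q,\V)&\simeq\Alg_{/Q}(\V)^\simeq\simeq\Alg_{/P}\bigl(\Alg_{/O}(\V)\bigr)^\simeq\\
&\simeq\Map\bigl(\Con_P,\Alg_{/O}(\V)\bigr)\simeq\Map(\A,\V),
\end{align*}
where the last step is (\ref{adj}), applied objectwise over $P^\otimes$. These equivalences are natural in $\V$. They carry the identity of $\Con_Q$ to the section given by the identity arrows, and then to $\Phi$.
\end{proof}

\begin{lemma}\label{colors}
The functor $O_1\times P_1\to Q_1$ is an equivalence.
\end{lemma}

\begin{proof}
Give $\X$ a cocartesian monoidal structure. By Proposition~2.4.3.9 of \cite{HA}, algebras in $\X$ over a unital $\infty$-operad are just functors from its colors to $\X$. Their pointwise tensor product is again the coproduct, so applying this twice gives $\Fun(Q_1,\X)\simeq\Fun(O_1\times P_1,\X)$. Taking $\X$ to be spaces shows that our functor is fully faithful. The bifunctor factors through the full suboperad on its image. The inclusion of this suboperad therefore has a section, which gives essential surjectivity.
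\end{proof}

\begin{lemma}\label{slices}
Let $\alpha=(a;(b_i))\in\A(x,y)$. Then $\Phi(\alpha)\simeq\bigsqcup_ia_i\otimes b_i$, and the slice of $\Phi_{x,y}$ at $\alpha$ is $\prod_i\Phi_{a_i,b_i}$. The underlying set of $\Phi(\alpha)$ is naturally the set of points of $\alpha$, and $\Phi_{x,y}$ inverts exactly the morphisms in $W$.
\end{lemma}

\begin{proof}
The composite
\[
\prod_i\A(a_i,b_i)\longrightarrow\prod_i\A(a_i,y)\simeq\A(a,y)\longrightarrow\A(x,y)
\]
is a right fibration carrying the terminal object to $\alpha$, so it is the slice at $\alpha$. The analogous composite for $\Con_Q$ is the slice at $\bigsqcup_ia_i\otimes b_i$. Now $\Phi$ is natural, and it preserves terminal objects because these are the objects $\delta(\mathrm{id},\mathrm{id})$. This proves the first assertion.

It follows that $\Phi(\alpha_t\to\alpha)$ is the inclusion of the element $a_i\otimes b_{i,k}$. So the image of $\alpha\to\alpha'$ has underlying map $t\mapsto t'$. Its restriction to $t$ is the tensor product of the two unary operations defining $\alpha_t\to\alpha'_{t'}$. By Lemma~\ref{colors}, this is invertible if and only if both are.
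\end{proof}

\section{Part 2 of the proof of the main result}\label{part2}

We first isolate the functor that controls the Segal condition in the second variable. An object of $\Con_O(x)\wr[1]^k$ is a configuration $w$ with $k$ subsets $A_1,\dots,A_k$ of $|w|$. Restriction defines
\[
\mu^k_x\colon\Con_O(x)\wr[1]^k\longrightarrow\Con_O(x)^k,\qquad(w;A_1,\dots,A_k)\longmapsto(w|_{A_1},\dots,w|_{A_k}).
\]

\begin{observation}\label{E0}
The functor $\mu^1_x$ is right adjoint to the fully faithful functor $w\mapsto(w;|w|)$, with counit in $W$. For $P=\E_0$ we have $Q=O$. Since $\Phi$ inverts this counit, it follows that $\Phi_{x,y}\simeq\mu^1_x$ when $y$ has one element. By naturality, $\Phi_{x,y}\simeq\mu^k_x$ when $y$ has $k$ elements.
\end{observation}

\begin{lemma}\label{mu}
The functors $\mu^0_x$ and $\mu^1_x$ are cell-like. The fiber of $\mu^2_x$ over $(u,v)$ has the same classifying space as $\Ov_x(u,v)$. If $O$ is weakly coherent, then $\mu^2_x$ is cell-like.
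\end{lemma}

\begin{proof}
The fiber of $\mu^0_x$ has a terminal object, and the fibers of $\mu^1_x$ have initial objects. The fiber of $\mu^2_x$ over $(u,v)$ consists of all cospans of inclusions $u\to w\leftarrow v$. Restricting $w$ to $|u|\cup|v|$ is right adjoint to the inclusion of $\Ov_x(u,v)$ into this fiber. Finally, the slice of $\mu^k_x$ at $(w;A_1,\dots,A_k)$ is $\prod_{i\in|w|}\mu^{k_i}_{w_i}$, where $k_i\leq k$ is the number of the subsets that contain $i$.
\end{proof}

\subsection{Identifying the localization}
The functors $\A(x,y)\to\A(x',y')$ induced by active morphisms do not change the points of an object. Those induced by inert morphisms discard the points over the omitted elements. Both kinds preserve $W$, so we obtain functors
\[
L(x,y):=\A(x,y)[W^{-1}],\qquad K(x,y):=B\bigl(\A(x,y)^W\bigr)
\]
on $O^\otimes\times P^\otimes$.

\begin{lemma}\label{segal}
If $O$ is weakly coherent, then $L$ and $K$ are Segal in each variable.
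\end{lemma}

\begin{proof}
They are Segal in $x$ because $\A$ is, compatibly with $W$, and because localization and $B$ preserve finite products. Write $\C=\Con_O(x)$. If $y$ is empty, then $\A(x,y)=\C$ has a terminal object and all of its morphisms lie in $W$. So $L(x,y)$ and $K(x,y)$ are contractible.

It remains to treat $y=y_1\sqcup y_2$. Put $\D_j=\Con_P(y_j)$, and let $\D_j^\circ\subset\D_j$ be the full subcategory of nonempty families. Deleting the elements with empty label gives a functor $\pi_j$, right adjoint to the inclusion of $\C\wr\D_j^\circ$. It fits into a square
\[
\begin{tikzcd}
\C\wr\D_j\ar{r}{\pi_j}\ar{d}&\C\wr\D_j^\circ\ar{d}\\
\C\wr[1]\ar{r}{\mu^1_x}&\C,
\end{tikzcd}
\]
whose left side records which labels are nonempty. The square is a pullback. Indeed, in both columns an object over $(w;A)$ is an $A$-indexed family in $\D_j^\circ$, and a morphism over $\phi$ is a family of morphisms $b_i\to b'_{\phi(i)}$ for $i\in A$; the empty labels contribute nothing because they are initial.

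Since $\C\wr(\D_1\times\D_2)$ is the fiber product over $\C$ of the $\C\wr\D_j$, and likewise for $[1]^2$, the composite
\[
\nu\colon\C\wr(\D_1\times\D_2)\xrightarrow{\ s\ }(\C\wr\D_1)\times(\C\wr\D_2)\xrightarrow{\pi_1\times\pi_2}(\C\wr\D_1^\circ)\times(\C\wr\D_2^\circ)
\]
is a base change of $\mu^2_x$. By Lemmas~\ref{mu} and~\ref{cell}, both $\nu$ and $\pi_1\times\pi_2$ are cell-like. Neither changes points or their unary operations, so the preimages of $W\times W$ under them are $W$ and $W\times W$, respectively. By Lemma~\ref{cell}(3), both induce equivalences on localizations and on the classifying spaces of these subcategories. Hence so does the Segal map $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, $(1)\Rightarrow(2)$]
Let $\ell\colon\A\to L$ be the localization. Since $\Phi$ inverts $W$, it factors as $\overline\Phi\circ\ell$. By Lemma~\ref{segal} and Proposition~\ref{univ}, $\ell$ factors as $\Psi\circ\Phi$. The universal properties of $\Phi$ and of $\ell$ show that $\overline\Phi$ and $\Psi$ are mutually inverse. Thus $\Phi_{x,y}$ is the localization at $W$.

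To see that it is cell-like, we check the hypothesis of Lemma~\ref{beta}. Write $\A$ for $\A(x,y)$. For a point $t=(i,k)$ of $\alpha$, let $\rho_t\colon\A_{/\alpha}\to\A_{/\alpha_t}$ be pullback along $\alpha_t\to\alpha$. It keeps the elements of the outer configuration that lie over $i$, and the points that lie over $t$. Under Lemma~\ref{slices}, it is the projection to $\A(a_i,b_i)$ followed by the inert map to $\A(a_i,b_{i,k})$. Since $K$ is Segal, the $\rho_t$ induce an equivalence
\[
B(\A_{/\alpha})^W\simeq\prod_tB(\A_{/\alpha_t})^W.
\]
Now let $\alpha\to\alpha'$ lie in $W$. It gives a bijection $t\mapsto t'$ and equivalences $\alpha_t\simeq\alpha'_{t'}$. For $\beta\in\A_{/\alpha}$, the natural morphism $\rho_t\beta\to\rho_{t'}\beta$ lies in $W$, since on both sides the points are those of $\beta$ over $t$. So $B(\A_{/\alpha})^W\to B(\A_{/\alpha'})^W$ is homotopic to a product of equivalences.
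\end{proof}

\subsection{The converse}
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ follow from Lemma~\ref{cell}. To return from (4) we need one more lemma.

\begin{lemma}\label{retract}
Suppose that $O_1$ and $P_1$ are $\infty$-groupoids. If $\Phi_{x,y}$ is a localization, then its fibers are weakly contractible.
\end{lemma}

\begin{proof}
Fix an object $g$ of the target. Let $\K$ be the $\infty$-category of objects $\alpha$ equipped with a factorization $g\to\Phi(\alpha)\to g$ of the identity. Restriction of presheaves along $\Phi$ is fully faithful, so the counit $\Phi_!\Phi^*\Map(-,g)\to\Map(-,g)$ is an equivalence. Evaluating at $g$ and taking the fiber over the identity gives $B\K\simeq\ast$.

For an object of $\K$, the morphism $g\to\Phi(\alpha)$ is injective on elements. It is therefore an inclusion, since $Q_1$ is an $\infty$-groupoid by Lemma~\ref{colors}. Deleting the points of $\alpha$ outside its image gives an object $\alpha'$ of the fiber over $g$. Every morphism in $\K$ from an object of this fiber to $\alpha$ factors uniquely through $\alpha'$. So the inclusion of the fiber into $\K$ has a right adjoint.
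\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, $(3)\Rightarrow(1)$ and $(4)\Rightarrow(1)$]
Let $P$ be the following discrete operad with colors $d_1,d_2,d$. Besides identities and nullary operations, it has one operation $(d_1,d_2)\to d$, together with its permutation and its two restrictions $d_j\to d$. Then $\Con_P(d_j)=[1]$, and $\Con_P(d)$ is $[1]^2$ with a new terminal object. Fix a color $c$ of $O$, and put $\C=\Con_O(c)$ and $y=(d_1,d_2)$.

By hypothesis $\Phi_{c,d_j}$ is the localization of $\C\wr[1]$ at $W$, as is $\mu^1_c$. Hence $\Phi_{c,y}\simeq\mu^2_c$. Let $\Y\subset\Con_Q(c\otimes d)$ be the full subcategory of configurations with no element whose $P$-color is $d$. It is a sieve by Lemma~\ref{colors}, and its preimage under $\Phi_{c,d}$ is $\C\wr[1]^2$. By naturality along $y\to d$, the restriction of $\Phi_{c,d}$ to this preimage is a composite
\[
\C\wr[1]^2\xrightarrow{\ \mu^2_c\ }\C\times\C\xrightarrow{\ r\ }\Y
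\]
in which $r$ is a right fibration.

Under (3) this composite is a universal localization. Under (4) it is still a localization: a functor from a sieve to $\X$ is the same as a functor from the ambient $\infty$-category to $\X^\triangleright$ over $[1]$. In either case the composite is final. So is $\mu^2_c$, which preserves terminal objects. Therefore $r$ is a final right fibration, hence an equivalence.

Under (3), $\mu^2_c$ is thus a universal localization, so its fibers are weakly contractible. Under (4), with $O_1$ an $\infty$-groupoid, the same follows from Observation~\ref{E0} and Lemma~\ref{retract}. By Lemma~\ref{mu}, $O$ is weakly coherent.
\end{proof}

\section{Coherent \texorpdfstring{$\infty$}{infinity}-operads}\label{sec coh}

In this section $O_1$ is an $\infty$-groupoid, so the inclusions are the morphisms that are injective on elements. For $u\in\Con_O(z)$, let $\Ext_z(u)$ be the space of inclusions $u\to u^+$ in $\Con_O(z)$ that miss exactly one element. For reduced $O$ and a color $z$, it is the fiber over $u$ of the map $O(k+1)\to O(k)$ that forgets an input, where $k$ is the size of $u$ \cite{Po}. Active morphisms $u\to w\to z$ give a square
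\begin{equation}\label{square}
\begin{tikzcd}
\Ext_w(w)\ar{r}\ar{d}&\Ext_z(w)\ar{d}\\
\Ext_w(u)\ar{r}&\Ext_z(u).
\end{tikzcd}
\end{equation}
The horizontal maps compose with $w\to z$. The vertical maps precompose with $u\to w$, leaving the new element alone. The operad is \emph{coherent} if these squares are pushouts (Def.~3.3.1.9 of \cite{HA}, with the correction in \S2.2 of \cite{Po}). Each square is a disjoint union over the elements of $z$, so we may take $z$ to be a color. We write $S_c:=\Ext_c(c)$ for a color $c$, so that $\Ext_w(w)=\bigsqcup_jS_{w_j}$.

\begin{prop}\label{cohweak}
Suppose that (\ref{square}) is a pushout whenever $u\to w$ is an inclusion. Then $O$ is weakly coherent. In particular, coherent $\infty$-operads are weakly coherent.
\end{prop}

\begin{proof}
We induct on the size of the first configuration, starting from $\Ov_z(\emptyset,v)\simeq\ast$. Let $u\to u^+$ be an inclusion missing one element $p$. It suffices to show that the functor
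\[
q\colon\Ov_z(u^+,v)\longrightarrow\Ov_z(u,v),\qquad w^+\longmapsto w^+|_{|u|\cup|v|},
\]
is cell-like, since it then induces an equivalence of classifying spaces.

The slice of $q$ at $w^+$ is a product over the elements of $w^+$. The factors at elements other than $p$ are equivalences. If $c$ is the color at $p$, the factor at $p$ is $\Ov_c(c,v')\to\Ov_c(\emptyset,v')\simeq\ast$, where $v'$ is empty or equal to $c$. Its source has the terminal object $c$. So the slices of $q$ have weakly contractible fibers.

Now fix $w\in\Ov_z(u,v)$. Let $\K$ be the $\infty$-category of inclusions $w\to w^+$ over $z$ with a marked element $p\in|w^+|\smallsetminus|u|$ such that $|w^+|=|w|\cup\{p\}$. Restriction to $|u|\cup\{p\}$ gives a functor $\K\to\Ext_z(u)$, whose fiber over $u^+$ is the fiber of $q$ over $w$. So it suffices to show that $B\K\to\Ext_z(u)$ is an equivalence.

The objects of $\K$ with $p\notin|w|$ form the space $\Ext_z(w)$. The others form the set $J=|w|\smallsetminus|u|$. All remaining morphisms go from the first kind to the second, and they form the space $\bigsqcup_{j\in J}S_{w_j}$. Therefore
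\begin{equation}\label{cones}
B\K\simeq\Ext_z(w)\ \sqcup_{\bigsqcup_{j\in J}S_{w_j}}\ J.
\end{equation}
On the other hand, $\Ext_w(u)\simeq\bigsqcup_{j\in|u|}S_{w_j}\sqcup J$, and the left side of (\ref{square}) is the identity on the summands with $j\in|u|$. So (\ref{cones}) is the pushout formed in (\ref{square}). Its map to $\Ext_z(u)$ is the comparison map of that square, as both are given by restriction to $|u|\cup\{p\}$. This map is an equivalence by hypothesis.
\end{proof}

\begin{prop}\label{weakcoh}
If $O$ is weakly coherent and every $S_c$ is simply connected, then $O$ is coherent.
\end{prop}

\begin{proof}
Taking $u=\emptyset$ in (\ref{cones}) shows that $B\Ov_z(z,w)$ is obtained from $\Ext_z(w)$ by attaching a cone along each $S_{w_j}$. Since the result is contractible, $\Ext_z(w)$ is simply connected and
\begin{equation}\label{homology}
\bigoplus_{j\in|w|}\widetilde H_*(S_{w_j})\xrightarrow{\ \cong\ }\widetilde H_*(\Ext_z(w)).
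\end{equation}
Given $u\to w\to z$, let $u^j$ be the part of $u$ over $j\in|w|$. The pushout formed in (\ref{square}) is obtained by gluing each $\Ext_{w_j}(u^j)$ to $\Ext_z(w)$ along $S_{w_j}$. It is simply connected by van Kampen's theorem. By Mayer-Vietoris and (\ref{homology}), its reduced homology is
\[
\bigoplus_j\widetilde H_*(\Ext_{w_j}(u^j))\cong\bigoplus_{i\in|u|}\widetilde H_*(S_{u_i}).
\]
This maps isomorphically to $\widetilde H_*(\Ext_z(u))$, by (\ref{homology}) for $u$. Whitehead's theorem finishes the proof.
\end{proof}

\begin{example}\label{pairs}
For a nonempty CW complex $S$, let $O_S(T)$ be the space of labelings of the two-element subsets of $T$ by points of $S$; compare \cite{Si}. In a composite along $f\colon T\to T'$, a pair inside a fiber of $f$ takes its label from the inner operation, and any other pair takes the label of its image. This is a reduced operad with $\Ext_z(u)\simeq S^{|u|}$. We claim that $O_S$ is weakly coherent if and only if $S$ is acyclic, and coherent if and only if $S$ is contractible.

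If $w$ has two elements, then (\ref{cones}) gives $B\Ov_z(z,w)\simeq S\wedge S$. By the K\"unneth theorem, weak coherence forces $S$ to be acyclic. Conversely, let $S$ be acyclic and let $u\to w$ be an inclusion. The maps from $S^{|w|}$ to the pushout (\ref{cones}) and to $S^{|u|}$ are both acyclic, and on $\pi_1$ both kill exactly the factors indexed by $J$. So the map from the pushout to $S^{|u|}$ is an isomorphism on $\pi_1$ and on homology with local coefficients, hence an equivalence. Proposition~\ref{cohweak} applies.

If $S$ is contractible, then $O_S\simeq\E_\infty$ is coherent. If $S$ is acyclic but not contractible, then $G=\pi_1S$ is nontrivial. Take $u\to w$ with two fibers, of sizes two and one. The pushout in (\ref{square}) has fundamental group $(G\times G)\ast_G(G\times G)$, amalgamated along the first factor on the left and the diagonal on the right. A nontrivial element of the second factor on the left does not commute with a nontrivial element of the first factor on the right, but their images in $G^3$ commute. So $O_S$ is not coherent.
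\end{example}

\section{The categories \texorpdfstring{$\Th_n$}{Theta n} and spaces of operations}\label{sec theta}

Recall that $\Th_1^\act=\mathbf\Delta^\act$ and $\Th_n^\act\simeq\Th_{n-1}^\act\wr\Th_1^\act$, and that the vertices of level $n$ define a functor $(\Th_n^\act)^\op\to\Fin$ \cite{Be, Ce}.

\begin{cor}\label{theta}
For $n\geq1$, every unital $P$ and every $y\in P^\otimes$, there is a cell-like functor over $\Fin$
\[
(\Th_n^\act)^\op\wr\Con_P(y)\longrightarrow\Con_{\E_n\otimes P}(y).
\]
\end{cor}

\begin{proof}
The operad $\E_n$ is coherent, so Theorem~\ref{main} applies to it. Suppose that we have a cell-like functor $G_n\colon(\Th_n^\act)^\op\to\Con_{\E_n}$ over $\Fin$; for $n=1$ there is an equivalence. Then $G_n\wr\Con_P(y)$ is a base change of $G_n$. Its composite with $\Phi$ is cell-like by Lemma~\ref{cell}, and this is the required functor. Taking $P=\E_1$ and using $\E_n\otimes\E_1\simeq\E_{n+1}$ (Thm.~5.1.2.2, \cite{HA}) gives $G_{n+1}$.
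\end{proof}

For reduced $O$ and a finite set $T$, let $\mathcal I_O(T)$ be the $\infty$-category of objects $a\in\Con_O$ equipped with a surjection $T\to|a|$. We write $T_i$ for the fibers of this surjection.

\begin{cor}\label{formula}
Let $O$ and $P$ be reduced, and let $O$ be weakly coherent. Then
\[
(O\otimes P)(T)\simeq\colim_{a\in\mathcal I_O(T)^\op}\ \prod_{i\in|a|}P(T_i),
\]
where the transition maps forget inputs.
\end{cor}

\begin{proof}
The fiber of $\Con_Q\to\Fin$ over $T$ is the space $Q(T)$. Since $\Phi$ is a universal localization, $Q(T)$ is the classifying space of the fiber of $\Con_O\wr\Con_P\to\Fin$ over $T$. Deleting empty labels is right adjoint to the inclusion of the full subcategory $\K_T$ of this fiber on which no label is empty. So $Q(T)\simeq B\K_T$. In a morphism of $\K_T$, each map of labels is an inclusion, and so is determined by its target and its underlying map. Hence $\K_T\to\mathcal I_O(T)$ is a right fibration with fibers $\prod_iP(T_i)$, and its classifying space is the stated colimit.
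\end{proof}

For $O=\E_1$, the category $\mathcal I_O(T)$ is the poset of ordered partitions of $T$, which gives (\ref{perm}). When $T$ has two elements, the colimit is the join $O(2)\ast P(2)$.

\begin{example}\label{euler}
Let $O$ and $P$ be reduced operads in finite sets, with $o_k$ and $p_k$ operations of arity $k$, and suppose that $o_2=p_2=2$. Let $T$ have three elements. The category $\K_T$ above is defined without any hypothesis on $O$. It is a poset with $o_3+12+p_3$ elements, with $24+6p_3+o_3p_3$ strict relations, and with $12p_3$ chains of three elements. Its Euler characteristic is therefore
\[
o_3+7p_3-o_3p_3-12.
\]
For the pair $(\E_1,O_{S^0})$ we have $(o_3,p_3)=(6,8)$, so $(\E_1\otimes O_{S^0})(T)$ has Euler characteristic $2$ by Corollary~\ref{formula}. For the pair $(O_{S^0},\E_1)$ the formula gives $-10$. The tensor product is symmetric, so by Lemma~\ref{retract} the functor $\Con_{O_{S^0}}\wr\Con_{\E_1}\to\Con_{O_{S^0}\otimes\E_1}$ is not a localization.
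\end{example}

\section{A version of the main result for manifolds}\label{sec mfld}

Let $M$ and $N$ be paracompact Hausdorff topological manifolds without boundary. We first rewrite Cepek's complete Segal space as a quasi-category. We use two results of \cite{HA} about a conically stratified space $X$. Its exit simplices form a quasi-category (Thm.~A.6.4). If $X$ is a manifold and there are finitely many strata, the inclusion of this quasi-category into $\Sing(X)$ is a weak homotopy equivalence (Cor.~A.9.4).

For a finite set $T$, stratify $M^T$ by the partition of $T$ that records which coordinates agree. This stratification is conical. Indeed, near any point it is a product of the stratum with a vector space whose stratification is invariant under scaling and has the origin as a stratum.

For a simplex $\sigma=(S_0\leftarrow\dots\leftarrow S_p)$ of the nerve of $\Fin^\op$, let $\El(\sigma)$ be the nerve of the poset $\bigsqcup_iS_i$, in which an element lies above its images. Its realization is the reversed cylinder of \cite{Ce}. The fiber of $|\El(\sigma)|\to|\Delta^p|$ over a point with last nonzero coordinate $i$ is $S_i$.

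\begin{definition}
Let $\Ex(M)$ be the simplicial set whose $p$-simplices are pairs $(\sigma,e)$, where $e\colon|\El(\sigma)|\to M$ is continuous and injective on each fiber over $|\Delta^p|$.
\end{definition}

\begin{lemma}
$\Ex(M)$ is a quasi-category, conservative over $\Fin^\op$, and its complete Segal space is $\Exit(\Ranu(M))$.
\end{lemma}

\begin{proof}
An inner horn of dimension $p$ determines $\sigma$ and contains the face opposite the last vertex. To fill it, we only have to extend $e$ over $S_p\times|\Delta^p|$. This is the problem of filling an inner horn of exit simplices in $M^{S_p}$, so it has a solution. The fiber over $S\in\Fin^\op$ is the Kan complex $\Sing(\Conf_S(M))$, and bijections lift by relabeling. So $\Ex(M)\to\Fin^\op$ is a conservative isofibration. Its Kan complex of lifts of $\sigma$ is the singular complex of the space of embeddings $|\El(\sigma)|\to M\times|\Delta^p|$ over $|\Delta^p|$. These spaces are the definition of $\Exit(\Ranu(M))$ in \cite{Ce}.
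\end{proof}

We now form wreath products in the variance of \cite{Ce}. A $p$-simplex of $\Ex(M)\wr\Ex(N)$ is a simplex $(\sigma,e)$ of $\Ex(M)$ together with a map $\El(\sigma)\to\Ex(N)$. Such a map consists of a chain $\tau=(T_0\leftarrow\dots\leftarrow T_p)$ over $\sigma$ and a continuous map $f\colon|\El(\tau)|\to N$ that is injective on the fibers over $|\El(\sigma)|$. Pairing $e$ with $f$ defines a functor
\[
F_{M,N}\colon\Ex(M)\wr\Ex(N)\longrightarrow\Ex(M\times N).
\]

\begin{theorem}\label{mfld}
The opposite of $F_{M,N}$ is cell-like. In particular, $F_{M,N}$ is a universal localization.
\end{theorem}

The proof needs the following local statement, versions of which appear in \cite{BW, Ce}.

\begin{lemma}\label{local}
If $U\subset M$ is open, then $\Ex(U)\to\Ex(M)$ is equivalent to a left fibration. If $U$ is a finite disjoint union of Euclidean spaces, then the configuration of their origins is initial in $\Ex(U)$.
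\end{lemma}

\begin{proof}
The space of morphisms out of $e\colon S\to M$ lying over $\sigma\colon T\to S$ is the space of paths $\gamma$ in $M^T$ with $\gamma(0)=e\sigma$ and $\gamma(t)$ injective for $t>0$. If $e$ lands in $U$, then a compact family of such paths stays in $U^T$ for a short time. Rescaling time shows that the paths in $U^T$ form a weakly equivalent subspace. This proves the first claim.

For the second, replace $\gamma(t)$ by $(t/\lambda)\gamma(\lambda)$ for $t\leq\lambda$, and let $\lambda$ run from $0$ to $1$. This deforms the space of paths out of the origins onto the straight paths, which are determined by their endpoints. Taking the union over $\sigma$, we find that evaluation at $1$ is an equivalence onto $\Conf_T(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mfld}]
We first show that the fibers of $F_{M,N}$ are weakly contractible. Since $\Ex(M\times N)$ is conservative over $\Fin^\op$, it suffices to show that $F_{M,N}$ is a weak homotopy equivalence on the fibers over each finite set $T$. In the source, a $p$-simplex of this fiber consists of maps $T\to S_p\to\dots\to S_0$, a simplex $(\sigma,e)$ of $\Ex(M)$, and a map $f\colon T\times|\Delta^p|\to N$ that is injective on the fibers over $|\El(\sigma)|$.

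Discarding the elements of each $S_i$ outside the image of $T$ is a simplicial deformation retraction onto the simplices for which all $T\to S_i$ are surjective. Up to the naming of the elements of the $S_i$, these are the exit simplices of $\Conf_T(M\times N)$, stratified by coincidence of the $M$-coordinates. This stratification is conical, being restricted from $M^T\times N^T$ to an open subset. So the map to $\Sing(\Conf_T(M\times N))$ is a weak homotopy equivalence, as required.

Now let $\alpha=(e;(f_s)_{s\in S})$ be an object. Choose disjoint Euclidean neighborhoods $U_s$ of the points $e(s)$. For each $s$, let $V_s\subset N$ be a disjoint union of Euclidean neighborhoods of the points of $f_s$. Taking unions gives a commutative square
\[
\begin{tikzcd}[column sep=large]
\prod_s\Ex(U_s)\wr\Ex(V_s)\ar{r}{\prod F_{U_s,V_s}}\ar{d}&\prod_s\Ex(U_s\times V_s)\ar{d}\\
\Ex(M)\wr\Ex(N)\ar{r}{F_{M,N}}&\Ex(M\times N).
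\end{tikzcd}
\]
By Lemma~\ref{local}, the vertical functors are left fibrations whose sources have initial objects lying over $\alpha$ and $F_{M,N}(\alpha)$. So the top row is the functor induced on the undercategories at $\alpha$. Its fibers are weakly contractible by the first part of the proof.
\end{proof}

\begin{remark}\label{recover}
We have $\Ex(\R)\simeq\mathbf\Delta^\act$ \cite{Ce}. The induction in the proof of Corollary~\ref{theta}, run with Theorem~\ref{mfld}, shows that Cepek's localization $\Th_n^\act\to\Exit(\Ranu(\R^n))$ is universal. It inverts the same morphisms as $G_n$, namely those that are bijective on the vertices of level $n$. Hence $\Con_{\E_n}\simeq\Exit(\Ranu(\R^n))^\op$.
\end{remark}

\appendix
\section{Cell-like functors}\label{app}

The material here is essentially known; compare the smooth functors of Cisinski (\S7.1, \cite{Ci}), Hinich's criterion \cite{Hi}, and `property beta' in \cite{BW}. We include proofs of the statements that we use.

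For a functor $F\colon\X\to\Y$, let $W\subset\X$ be the wide subcategory of morphisms that it inverts. Let $\Fun^W([n],\X)$ be the $\infty$-category of functors $[n]\to\X$ and transformations with components in $W$, and put $N_n=B\Fun^W([n],\X)$. Mazel-Gee's theorem (Thm.~3.8, \cite{MG}) says that the complete Segal space generated by $N_\bullet$ is that of $\X[W^{-1}]$. Note that $F$ has weakly contractible fibers if and only if $BW\to\Y^\simeq$ is an equivalence.

\begin{lemma}\label{cell}
\begin{enumerate}
\item Cell-like functors are stable under slices, base change, finite products and composition.
\item A cell-like functor is a universal localization.
\item Let $F$ be cell-like, let $V\subset\Y$ be a subcategory containing $\Y^\simeq$, and put $V'=F^{-1}V$. Then $BV'\to BV$ and $\X[V'^{-1}]\to\Y[V^{-1}]$ are equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
Stability under slices, base change and products is immediate, since a slice of a slice is a slice and slices commute with limits.

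For (2), we show by induction on $n$ that, for every cell-like $F$, the $\infty$-category of lifts of a chain $y_0\to\dots\to y_n$ is weakly contractible. Evaluation at $n$ is a cocartesian fibration from this $\infty$-category to the fiber of $F$ over $y_n$. Its fiber at $x$ consists of the lifts of $y_0\to\dots\to y_{n-1}$ along the cell-like functor $\X_{/x}\to\Y_{/Fx}$. So the base and the fibers are weakly contractible, and hence so is the total $\infty$-category. Thus $N_n\simeq\Map([n],\Y)$, and $F$ is a localization by Mazel-Gee's theorem. The same applies to its base changes.

If $G$ is also cell-like, then each fiber of $GF$ maps to a fiber of $G$ by a base change of $F$. This is a localization, hence a weak homotopy equivalence. The same argument applies to slices, which completes (1).

In (3), the first map is induced by a base change of $F$. The second is an equivalence because $V'$ contains $W$ and every morphism of $V$ lifts to $V'$.
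\end{proof}

\begin{lemma}\label{beta}
Let $F$ be a localization, and let $(\X_{/x})^W$ be the wide subcategory of the slice on the morphisms that lie in $W$. Suppose that each $x\to x'$ in $W$ induces an equivalence $B(\X_{/x})^W\to B(\X_{/x'})^W$. Then $F$ is cell-like.
\end{lemma}

\begin{proof}
Evaluation at $1$ is a cocartesian fibration $\Fun^W([1],\X)\to W$ with fibers $(\X_{/x})^W$. By hypothesis and Quillen's Theorem~B, the functor $B$ preserves all pullbacks of it. Since
\[
\Fun^W([n],\X)\simeq\Fun^W([1],\X)\times_W\Fun^W([n-1],\X),
\]
the simplicial space $N_\bullet$ is a Segal space. Moreover, the fiber of $N_1\to N_0$ over $x$ is $B(\X_{/x})^W$.

An arrow of $\X$ that is invertible in $N_\bullet$ is inverted by $F$, so it lies in $W$. The arrows in $W$ span a union of components $\Fun([1],W)$ of $\Fun^W([1],\X)$, and the degeneracy $BW\to B\Fun([1],W)$ is an equivalence. Hence $N_\bullet$ is complete. By Mazel-Gee's theorem, $N_\bullet\simeq\Map([\bullet],\Y)$. In degree $0$, this says that $F$ has weakly contractible fibers. In degree $1$, after taking fibers over $x$, it says the same of $\X_{/x}\to\Y_{/Fx}$.
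\end{proof}

\begin{thebibliography}{DHK}

\bibitem[AH]{AH} D. Ayala and R. Hepworth, \emph{Configuration spaces and $\Theta_n$}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem[Ba]{Ba} C. Barwick, \emph{From operator categories to higher operads}, Geom. Topol. 22 (2018).

\bibitem[Be]{Be} C. Berger, \emph{Iterated wreath product of the simplex category and iterated loop spaces}, Adv. Math. 213 (2007).

\bibitem[BS]{BS} S. Barkan and J. Steinebrunner, \emph{Segalification and the Boardman-Vogt tensor product}, arXiv:2301.08650.

\bibitem[BW]{BW} P. Boavida de Brito and M. Weiss, \emph{The configuration category of a product}, arXiv:1701.06987.

\bibitem[Ce]{Ce} A. Cepek, \emph{Higher-categorical combinatorics of configuration spaces of Euclidean space}, arXiv:1910.11980.

\bibitem[Ci]{Ci} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[C\v{S}]{CS} V. Carmona and A. \v{S}vraka, \emph{Additivity of constructible factorization algebras over manifolds with corners}, arXiv:2510.26504.

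\bibitem[DHK]{DHK} W. Dwyer, K. Hess and B. Knudsen, \emph{Configuration spaces of products}, arXiv:1710.05093.

\bibitem[Du]{Du} G. Dunn, \emph{Tensor product of operads and iterated loop spaces}, J. Pure Appl. Algebra 50 (1988).

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[Hi]{Hi} V. Hinich, \emph{Key lemma and universal localization}, arXiv:2410.19431.

\bibitem[MG]{MG} A. Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. 19 (2019).

\bibitem[Mi]{Mi} R. J. Milgram, \emph{Iterated loop spaces}, Ann. of Math. 84 (1966).

\bibitem[Pa]{Pa} D. Pavlova, \emph{Boardman-Vogt tensor product and wreath product of operadic categories}, arXiv:2601.03985.

\bibitem[Po]{Po} H. Pourcelot, \emph{Brane actions for coherent $\infty$-operads}, arXiv:2302.12206.

\bibitem[Si]{Si} D. Sinha, \emph{Operads and knot spaces}, J. Amer. Math. Soc. 19 (2006).

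\end{thebibliography}

\end{document}
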